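\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bH}{\mathbf H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\rau}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The attainable wall laws of hydrophobic surfaces,\\ and the optimal error for periodic patterns}
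\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a three-dimensional Stokes flow that adheres to an arbitrary closed subset of a wall and slips freely on the rest. We determine all the effective boundary conditions that such patterns can generate, with no assumption of periodicity, scaling or regularity. They are the Navier conditions with friction $A\mu$, where $\mu$ is the friction measure that the same patterns generate for the Laplace equation, and where $\tr A\le 3$ and $\tr A^{-1}\le 3/2$. Every such pair $(A,\mu)$ is attained, on flat and on curved walls. In particular, a field of friction matrices is attainable if and only if the ratio of its eigenvalues is at most $2$. For $\eps$-periodic patterns with slip length $b$, we prove that the Navier law holds in $L^2$ with the optimal error $\eps^{3/2}/(1+b)$, the constant being independent of the pattern.
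\end{abstract}

\section{Introduction}

A liquid resting on a textured hydrophobic surface may touch the solid only at the top of the texture, the cavities being filled with gas. The usual model of this situation is a flat wall, with a no-slip condition on one part and a perfect slip condition on the other \cite{Phi,Ybert}. Seen from far away, the wall obeys a Navier law. For the design of such surfaces, one would like to know which Navier laws can be produced, and how accurate they are.

\medskip
Bonnivard, Dalibard and G\'erard-Varet \cite{BDG} treated two families of patterns of period $\eps$. For patches of a fixed Lipschitz shape and of size $a_\eps$, they proved weak convergence to perfect slip, to a Navier law or to adherence, according as $a_\eps/\eps^2$ tends to zero, to a positive number or to infinity. They obtained a similar result for riblets, for sources that are invariant along the riblets. Finer formulas for the slip length of dilute patches were derived by formal asymptotics in \cite{DL,SY}.

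\medskip
For general patterns, the scalar case is well understood. By the work of Dal Maso and Mosco \cite{DMM}, limits of Dirichlet problems on varying sets are described by measures that vanish on sets of zero capacity, and every such measure occurs. For systems and for fluids, the limits are known to be described by a measure and a matrix field: see \cite{DDV,CCL,BFN,CLS}. \emph{These representation theorems do not say which matrix fields occur}, and we are not aware of an answer for the present model. Optimal bounds on the slip are known for channels that are thin compared with the pattern \cite{FBV}, where the problem reduces to one of conduction. On the quantitative side, operator estimates exist for the Laplacian with alternating conditions in a planar strip \cite{BBC}, and the rate $\eps^{3/2}$ is classical for a rough no-slip wall with a fixed profile \cite{JM}.

\medskip
Here we remove all the geometric assumptions of \cite{BDG}, and we \emph{characterize exactly the set of attainable wall laws}. The answer is given by two trace inequalities, in the spirit of the bounds of Murat--Tartar and Lurie--Cherkaev for mixtures of two conductors \cite{Tar,LC}. For periodic patterns, we replace the three regimes of \cite{BDG} by \emph{one sharp error estimate, valid for all patterns with the same constant}.

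\section{Main results}

Let $\Om=\T^2\times(0,1)$, with $\T^2=\R^2/\Z^2$. We identify the lower wall with $\T^2$, and write $u=(u_h,u_3)$. A subset of the wall is \emph{polar} if its three-dimensional Newtonian capacity is zero. Elements of $H:=H^{1/2}(\T^2)$ are identified with their quasi-continuous representatives, which are defined up to polar sets.

A \emph{friction measure} is a Borel measure $\mu$ on $\T^2$, with values in $[0,\infty]$, that vanishes on polar sets. A \emph{wall law} is a pair $(A,\mu)$, where $\mu$ is a friction measure and $A$ is a Borel field of symmetric $2\times2$ matrices with $I\le A\le 2I$. Given $f\in L^2(\Om)^3$, the associated Stokes flow minimizes
\begin{equation}\label{stokes}
\int_\Om|\nabla u|^2+\int_{\T^2}Au_h\cdot u_h\,d\mu-2\int_\Om f\cdot u
\end{equation}
among divergence-free fields of $H^1(\Om)^3$ with $u_{|x_3=1}=0$ and $u_{3|x_3=0}=0$. This is the weak form of the condition $\partial_3u_h=Au_h\,\mu$. Given $f_0\in L^2(\Om)$, we also consider the minimizer of
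\begin{equation}\label{laplace}
\int_\Om|\nabla U|^2+\int_{\T^2}U^2\,d\mu-2\int_\Om f_0U,\qquad U\in H^1(\Om),\quad U_{|x_3=1}=0 .
\end{equation}
We say that a sequence of wall laws \emph{converges} to $(A,\mu)$ if the solutions of both problems converge weakly in $H^1$ to those associated with $(A,\mu)$, for all $f$ and $f_0$. Laws with the same solutions are identified.

A closed set $K\subset\T^2$ defines the law $(I,\infty_K)$, where $\infty_K(S)$ is $0$ if $S\cap K$ is polar, and $+\infty$ otherwise. This is the mixed condition
\[
u_h=0\ \text{ on }K,\qquad \partial_3u_h=0\ \text{ on }\T^2\setminus K .
\]
We denote this law simply by $K$. Finally, we set
\[
\Lc:=\Big\{A=A^T>0:\quad \tr A\le 3,\quad \tr A^{-1}\le \tfrac32\Big\}.
\]
This set is convex and compact. Any eigenvalue $a$ of $A\in\Lc$ satisfies $\frac1a+\frac1{3-a}\le\frac32$, so that $I\le A\le 2I$.

\begin{theorem}[Arbitrary patterns]\label{thm:main}
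\leavevmode
\begin{enumerate}
\item[(i)] Every sequence of closed sets $K_n\subset\T^2$ has a subsequence that converges to a wall law $(A,\mu)$ with $A(x)\in\Lc$ for all $x$.
\item[(ii)] Conversely, let $\mu$ be any friction measure, and $A:\T^2\to\Lc$ any Borel map. Then there are sets $K_n$, each a finite union of filled ellipses, that converge to $(A,\mu)$.
\end{enumerate}
\end{theorem}

If one is interested in the fluid alone, the criterion takes a simple form.

\begin{corollary}\label{cor}
Let $M$ be an integrable field of non-negative symmetric matrices on $\T^2$. The following are equivalent:
\begin{enumerate}
\item[(a)] there are closed sets $K_n$ whose Stokes flows converge weakly in $H^1$, for every $f$, to the flow with the Navier condition $\partial_3u_h=Mu_h$;
\item[(b)] almost everywhere, the largest eigenvalue of $M$ is at most twice the smallest.
\end{enumerate}
\end{corollary}

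\begin{remark}
In the plane of eigenvalues, $\Lc$ is a lens with corners $(1,2)$ and $(2,1)$. The proof shows that the corners are produced by riblets, the curved side by elliptic patches, and the straight side by superposing two orthogonal families of riblets. An isotropic friction can be any multiple of the scalar one between $4/3$ and $3/2$, and no other.
\end{remark}

We turn to periodic patterns. Let $T\subset\T^2$ be closed and non-polar. Its slip matrix $V=V(T)$ is the symmetric matrix defined by the usual boundary layer problem:
\begin{equation}\label{defV}
Ve\cdot e=\max\Big\{2\int_{\T^2\times\{0\}}e\cdot v_h-\int_{\T^2\times\R_+}|\nabla v|^2\Big\},\qquad e\in\R^2 .
\end{equation}
The maximum is over divergence-free fields with $v_3=0$ on the wall and $v_h=0$ on $T$. We denote by $\ell=\ell(T)$ the maximum of $2\int_{\T^2\times\{0\}} v-\int_{\T^2\times\R_+}|\nabla v|^2$ over scalar functions vanishing on $T$.

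\begin{theorem}[Periodic patterns]\label{thm:rate}
There are absolute constants $C,\eps_0>0$ with the following property. Let $T\subset\T^2$ be closed and non-polar, and let $\eps^{-1}$ be a positive integer. Set
\[
K=\{x\in\T^2:\ x/\eps\in T\},\qquad B=\eps V(T),
\]
and let $b$ be the largest eigenvalue of $B$. Let $u^\eps$ be the Stokes flow with no-slip set $K$, and $\bar u^\eps$ the flow with the Navier condition $u_h=B\partial_3u_h$. Then
\begin{equation}\label{rate}
\|u^\eps-\bar u^\eps\|_{L^2(\Om)}\le C\,\frac{\eps^{3/2}}{1+b}\,\|f\|_{L^2(\Om)} .
\end{equation}
The same estimate holds for the Laplace equation, with $B=b=\eps\ell(T)$.

If $T$ is disjoint from a disc of radius $r$, if $\eps\le\eps_0$ and if $f=2e_1$, then
\[
\|u^\eps-\bar u^\eps\|_{L^2(\Om)}\ge c_r\,\frac{\eps^{3/2}}{1+b},
\]
where $c_r>0$ depends only on $r$.
\end{theorem}

In this theorem $T$ may depend on $\eps$ in any way. To compare with \cite{BDG}, we compute $B$ for patches and riblets. Let $\Gc(x)=\frac1{4\pi}\big(\frac{I}{|x|}+\frac{x\otimes x}{|x|^3}\big)$ for $x\in\R^2$. For a compact non-polar set $P\subset\R^2$, define a symmetric positive definite matrix $M(P)$ by
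\begin{equation}\label{defM}
M(P)^{-1}e\cdot e=\min\Big\{\la\Gc*s,s\ra:\ s\in H^{-1/2}(\R^2)^2,\ \supp s\subset P,\ \la s,1\ra=e\Big\}.
\end{equation}
Since $\Gc$ is twice the Oseen tensor, $M(P)$ is half the in-plane drag matrix of the plate $P$.

\begin{proposition}[Patches and riblets]\label{prop}
\leavevmode
\begin{enumerate}
\item[(a)] Let $P\subset(-\frac12,\frac12)^2$ be compact and non-polar, let $0<a_\eps\le\eps$, and let $T$ be a translate of $(a_\eps/\eps)P$. Then
\[
B=\frac{\eps^2}{a_\eps}M(P)^{-1}+\beta\eps I+O\Big(\frac{a_\eps^2}{\eps}\Big),
\]
where $\beta$ is an absolute constant, and the remainder has a constant depending only on $P$.
\item[(b)] If $T=\T\times J$, then $B=\eps\ell(T)\diag(1,\frac12)$.
\end{enumerate}
\end{proposition}

\begin{remark}
Theorem \ref{thm:rate} and part (a) contain the theorem on patches of \cite{BDG}, and add rates to it. The $L^2$ distance to the limit flow is $O(a_\eps/\eps^2)$ in the sub-critical case, $O(\eps^2/a_\eps)$ in the super-critical case, and $O(\eps)$ when $a_\eps=C_0\eps^2$. In the last case, the term $\beta\eps I$ brings the error down to $O(\eps^{3/2})$. Two-term expansions of this type were found formally in \cite{DL,SY}.

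If $J$ is an interval, Philip's formula \cite{Phi} reads $\ell=-\frac1\pi\log\sin(\pi|J|/2)$. Part (b) then gives the theorem on riblets of \cite{BDG}, for all $f\in L^2$.
\end{remark}

\begin{remark}
For the unit disc, formula \eqref{ellipse} below gives $M(P)=\frac{16}3I$. This agrees with the value $\sqrt\pi/0.322\approx5.5$ that results from the simulations of \cite{BDG}. The factor $1/8$ in front of the drag in the formula for $M_0$ printed there should read $1/2$.
\end{remark}

Flatness is not needed in Theorem \ref{thm:main}. Let $\mathcal O\subset\R^3$ be a bounded connected open set with smooth boundary $\Sigma$. In \eqref{stokes} and \eqref{laplace}, replace the Dirichlet integrals by
\[
\int_{\mathcal O}\big(2|\nabla^su|^2+|u|^2\big)\quad\text{and}\quad\int_{\mathcal O}\big(|\nabla U|^2+U^2\big),
\]
where $\nabla^s$ is the symmetric gradient. The terms of order zero only ensure coercivity. The wall is now the whole of $\Sigma$, velocities are divergence-free and tangent to $\Sigma$, and $A(x)$ acts on the tangent plane at $x$.

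\begin{theorem}[Curved walls]\label{thm:curved}
Every sequence of closed subsets of $\Sigma$ has a subsequence that converges to a wall law $(A,\mu)$ with $A$ valued in $\Lc$. Every such wall law is a limit of closed subsets of $\Sigma$.
\end{theorem}

Section \ref{sec:wall} reformulates the problem on the wall. The first part of Theorem \ref{thm:main} is proved in Section \ref{sec:arb}. Theorem \ref{thm:rate} and Proposition \ref{prop} are proved in Section \ref{sec:per}, and are used in Section \ref{sec:design} for the second part of Theorem \ref{thm:main}. Section \ref{sec:curved} deals with curved walls.

\section{Reduction to the wall}\label{sec:wall}

\textbf{Notation.} We write $\|\cdot\|_s$ for the norm of $H^s(\T^2)$, and $\la\cdot,\cdot\ra$ for the duality pairing. We set
\[
X_\mu=H\cap L^2(\mu),\qquad H_K=X_{\infty_K},\qquad \bH=H\times H,\qquad \bH_K=H_K\times H_K .
\]
Frequencies range over $2\pi\Z^2$. A Fourier multiplier is denoted like its symbol, and a quadratic form like its bilinear form. We put $\Pi(\xi)=\xi\otimes\xi/|\xi|^2$.

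\medskip
\textbf{Boundary energies.} For $g\in\bH$, let $\Pc g$ be the Stokes flow without source that equals $(g,0)$ at $x_3=0$ and vanishes at $x_3=1$. Let $Q(g)=\int_\Om|\nabla\Pc g|^2$. For $g\in H$, let $E(g)$ be the Dirichlet integral of the analogous harmonic extension. Separation of variables gives $E(g)=\la\lambda g,g\ra$ and $Q(g)=\la\Lambda g,g\ra$, where $\lambda(0)=1$, $\Lambda(0)=I$ and
\[
\lambda(\xi)=|\xi|\coth|\xi|,\qquad
\Lambda(\xi)=\lambda(\xi)(I-\Pi)+|\xi|\,\frac{\sinh2|\xi|-2|\xi|}{\sinh^2|\xi|-|\xi|^2}\,\Pi .
\]
In the half-space, the extension of $ae^{i\xi\cdot x}$ is $(a-|\xi|x_3\Pi a,\,-ix_3\,\xi\cdot a)\,e^{i\xi\cdot x-|\xi|x_3}$, and the corresponding symbol is
\[
\Lambda_0(\xi)=|\xi|(I+\Pi),\qquad \Lambda_0(\xi)^{-1}=|\xi|^{-1}\big(I-\tfrac12\Pi\big).
\]
The modes of the channel are exponentially close to those of the half-space as $|\xi|\to\infty$. Hence
\begin{equation}\label{poisson}
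\|\Pc g\|_{L^2(\Om)}\asymp\|g\|_{-1/2}.
\end{equation}
The symbols $\lambda$ and $\Lambda$ are comparable to $1+|\xi|$, and the differences $\lambda-|\xi|$ and $\Lambda-\Lambda_0$ are bounded. As $H$ is compactly embedded in $L^2$, \emph{these differences are negligible on sequences that tend weakly to zero}.

Moreover $\Lambda_0$ is Lipschitz on $\R^2$, so the commutator of $\Lambda$ with a smooth function $\phi$ is bounded on $L^2$. Therefore
\begin{equation}\label{comm}
Q(\phi y_n,z_n)-Q(y_n,\phi z_n)\to0\qquad\text{if }y_n,z_n\rau0\text{ in }\bH .
\end{equation}
The same is true for $E$.

\medskip
\textbf{Potential theory.} We use the following standard facts \cite{AH,FOT}.
\begin{itemize}
\item $X_\mu$ is a Hilbert space. The smooth functions vanishing near a closed set $K$ are dense in $H_K$.
\item $H\cap L^\infty$ is an algebra, and $E(\Phi(g))\le E(g)$ if $\Phi$ is $1$-Lipschitz with $\Phi(0)=0$.
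\item A non-negative $\nu\in H^{-1/2}$ is a finite friction measure, and $\la\nu,g\ra=\int g\,d\nu$ for $g\in H$. Consequently $a\nu\in H^{-1/2}$ for every bounded Borel function $a$.
\item Smooth arcs are polar. If $N$ is compact and polar, there are smooth functions $0\le\eta_k\le1$, equal to $1$ near $N$, that tend to $0$ in $H$.
\end{itemize}

\textbf{Variational convergence.} The minimizer of \eqref{stokes} is $u^\infty+\Pc g$. Here $u^\infty$ is the flow that adheres to both walls, and $g$ minimizes
\[
Q(g)+\int Ag\cdot g\,d\mu-2\la F,g\ra,\qquad F=\Pc^*f .
\]
By \eqref{poisson}, $\|F\|_{1/2}\le C\|f\|_{L^2}$. Since $\Pc$ is injective, these data $F$ are dense in the dual of $\bH$. Problem \eqref{laplace} reduces in the same way.

Consider the lower semicontinuous quadratic forms $q$ on a separable Hilbert space, with values in $[0,\infty]$, that are bounded below by a fixed positive multiple of the squared norm. This class is sequentially compact for $\Gamma$-convergence in the weak topology. A form is determined by the minimizers of $q-2\la F,\cdot\ra$ for a dense set of $F$, and $\Gamma$-convergence is equivalent to the weak convergence of these minimizers \cite[Chapters 8, 11, 13]{DM}. Convergence of wall laws thus means $\Gamma$-convergence of the two forms
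\[
Q(g)+\int Ag\cdot g\,d\mu\quad\text{on }\bH,\qquad E(g)+\int g^2\,d\mu\quad\text{on }H.
\]
To prove it, one checks the lower bound along weakly convergent sequences, and builds recovery sequences for $g$ in a dense subset of $X_\mu^2$, respectively $X_\mu$. This convergence is metrizable, since it is also the strong convergence in $L^2(\Om)$ of uniformly bounded solution operators. We shall often use that
\[
Q(g_n)=Q(g)+Q(g_n-g)+o(1)\qquad\text{if }g_n\rau g .
\]

\section{Asymptotic study of arbitrary designs}\label{sec:arb}

We prove Theorem \ref{thm:main}(i). We rely on the description of a friction measure by a single function, which is due to Dal Maso and Garroni \cite{DMG} for holes in the interior of a domain. We include the proof of the boundary version.

For $h\in L^\infty(\T^2)$, let $S_\mu h$ be the minimizer of $E(g)+\int g^2d\mu-2\int hg$, and set $w_\mu=S_\mu1$.

\begin{lemma}\label{lem:w}
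Let $\mu$ be a friction measure, $w=w_\mu$ and $\nu=1-\lambda w$. Then $0\le w\le1$, $\nu\ge0$, $w^2\mu=w\nu$, and $wC^\infty(\T^2)$ is dense in $X_\mu$. For any wall law $(A,\mu)$ and any $g\in\bH$,
\begin{equation}\label{sup}
\int Ag\cdot g\,d\mu=\sup_{\phi\in C^\infty(\T^2)^2}\Big(2\int Ag\cdot\phi\,d\nu-\int A\phi\cdot\phi\;w\,d\nu\Big).
\end{equation}
Conversely, every $w\in H$ with $w\ge0$ and $1-\lambda w\ge0$ is of the form $w_\mu$.
\end{lemma}

\begin{proof}
\emph{Signs.} Comparing $g$ with $|g|$ shows that $S_\mu$ preserves positivity. Hence $w\ge0$ and $|S_\mu h|\le\|h\|_\infty w$. Since $E(g)-2\int g=E(g-1)-1$, comparison with $\min(w,1)$ gives $w\le1$. For smooth $\phi\ge0$ and $t>0$, comparison with $(w-t\phi)_+$ gives
\[
E(w)-2\int w\le E(w-t\phi)-2\int(w-t\phi).
\]
Letting $t\to0$, we get $\nu\ge0$. Testing the equation for $w$ with $\phi w$ gives $w^2\mu=w\nu$.

\emph{Density.} An element of $X_\mu$ orthogonal to all $S_\mu h$ is zero. It is thus enough to approximate $g=S_\mu h$, with $\|h\|_\infty\le1$, and weak approximation suffices. The functions $g_\delta=\operatorname{sgn}(g)(|g|-\delta)_+$ converge weakly to $g$ in $X_\mu$ as $\delta\to0$. Since $|g|\le w$, we have $g_\delta=w\psi$, with $\psi=g_\delta/\max(w,\delta)\in H\cap L^\infty$. If $\psi_j$ are mollifications of $\psi$, then $w\psi_j$ is bounded in $X_\mu$ and tends to $g_\delta$ in $L^2(\T^2)$. It therefore converges weakly in $X_\mu$.

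\emph{Converse.} Let $w\ge0$ and $\nu=1-\lambda w\ge0$. Set $\mu'=w^{-1}\nu$, with $1/0=\infty$. Then $w\in X_{\mu'}$, and any $y\in X_{\mu'}$ vanishes $\nu$-a.e.\ on $\{w=0\}$. Hence
\[
\int wy\,d\mu'=\int y\,d\nu=\int y-E(w,y),
\]
which means that $w=w_{\mu'}$.

\emph{Proof of \eqref{sup}.} Take $w=w_\mu$ in the last step. Then $w^2\mu'=w^2\mu$, so $\mu$ and $\mu'$ define the same forms on $wC^\infty$. This space is dense in both $X_\mu$ and $X_{\mu'}$. Hence these spaces coincide, and
\[
\int Ag\cdot g\,d\mu=\int Ag\cdot g\;w^{-1}d\nu\qquad\text{for all }g\in\bH .
\]
The inequality $\ge$ in \eqref{sup} follows by completing the square. By dominated convergence, the supremum is unchanged if $\phi$ ranges over bounded Borel fields. The choice $\phi=g\mathbf 1_{\{|g|\le k\}}/(w+1/k)$, $k\to\infty$, gives the other inequality.
\end{proof}

We now fix a sequence of closed sets $K_n$.

\medskip
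\emph{The scalar limit.} Let $w_n=w_{\infty_{K_n}}$. Along a subsequence, $w_n\rau w$ in $H$, with $w\ge0$ and $\nu:=1-\lambda w\ge0$. By Lemma \ref{lem:w}, $w=w_\mu$ for some friction measure $\mu$. Put $r_n=w_n-w$.

Let $\phi$ be smooth, and let $g_n\in H_{K_n}$ converge weakly to $g$. The equation for $w_n$ gives $E(r_n,\phi g_n)=\la\nu,\phi g_n\ra$. With \eqref{comm}, we deduce
\begin{equation}\label{key}
E(\phi r_n,g_n-g)\to\int\phi g\,d\nu,\qquad E(\phi r_n)\to\int\phi^2w\,d\nu ;
\end{equation}
the second limit is the case $g_n=\phi w_n$ of the first. Now
\[
E(g_n-g)\ge2E(\phi r_n,g_n-g)-E(\phi r_n).
\]
By \eqref{key} and \eqref{sup}, $\liminf E(g_n-g)\ge\int g^2d\mu$. Moreover $\phi w_n$ is a recovery sequence for $\phi w$. This proves the $\Gamma$-convergence of the scalar forms.

\medskip
\emph{The Stokes limit.} Along a further subsequence, the vector forms $\Gamma$-converge to a quadratic form, which we write $Q+G$. Thus $G(g)$ is the least value of $\liminf Q(g_n-g)$ over sequences $g_n\in\bH_{K_n}$ with $g_n\rau g$. Since $|\xi|I\le\Lambda_0\le2|\xi|I$, the scalar result applied to each component yields
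\begin{equation}\label{comp}
\int|g|^2d\mu\le G(g)\le2\int|g|^2d\mu .
\end{equation}
Let $g_n$ be a recovery sequence for $g\in X_\mu^2$, and let $y_n\in\bH_{K_n}$ converge weakly to $y$. Then $y\in X_\mu^2$. For $t\in\R$, the lower bound along $g_n+ty_n$ gives
\[
2tG(g,y)\le\liminf\,2tQ(g_n-g,y_n-y)+Ct^2 .
\]
Letting $t\to0$ from both sides, we obtain $Q(g_n-g,y_n-y)\to G(g,y)$. Take recovery sequences for both $g$ and $y$, and apply this to the pairs $(g_n,\phi y_n)$ and $(y_n,\phi g_n)$. By \eqref{comm},
\[
G(\phi g,y)=G(g,\phi y)\qquad\text{for all smooth }\phi .
\]
By \eqref{comp}, the form $\psi\mapsto G(w\psi)$ extends from smooth fields to $L^2(w\nu)^2$, where it is represented by a self-adjoint operator between $I$ and $2I$. This operator commutes with multiplication by smooth functions. It is therefore the multiplication by a symmetric matrix field $A$, whose columns are the images of $e_1$ and $e_2$, and $I\le A\le 2I$. By density, $G(g)=\int Ag\cdot g\,d\mu$ for all $g$. Hence $K_n\to(A,\mu)$.

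\medskip
\emph{The bound on $\tr A$.} We use the scalar corrector as a trial velocity. The fields $\phi w_ne_i$ belong to $\bH_{K_n}$, and $\tr\Lambda_0(\xi)=3|\xi|$. Hence
\[
\int\phi^2\tr A\;w\,d\nu=\sum_{i=1}^2G(\phi we_i)\le\liminf\sum_{i=1}^2Q(\phi r_ne_i)=3\lim E(\phi r_n)=3\int\phi^2w\,d\nu .
\]

\emph{The bound on $\tr A^{-1}$.} We now use its flux as a trial stress. This idea appears in \cite{BWGH}, where the mobility of a single rigid particle is bounded in terms of its capacity. For $a\in\mathbb C$ and $y\in\mathbb C^2$,
\[
2\operatorname{Re}(\bar a\,y_i)-(I+\Pi)y\cdot\bar y\le\big(1-\tfrac12\Pi_{ii}\big)|a|^2 .
\]
Let $\psi^1,\psi^2$ be smooth fields, and let $g^i_n$ be a recovery sequence for $g^i=w\psi^i$. Apply the inequality to the Fourier coefficients of $\phi r_n$ and $g_n^i-g^i$, multiply by $|\xi|$, and sum over $\xi$ and $i$. We find
\[
\sum_{i=1}^2\Big(2E\big(\phi r_n,(g_n^i-g^i)\cdot e_i\big)-Q(g_n^i-g^i)\Big)\le\tfrac32E(\phi r_n)+o(1).
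\]
By \eqref{key}, this becomes in the limit
\[
\sum_{i=1}^2\int\big(2\phi\,\psi^i\cdot e_i-A\psi^i\cdot\psi^i\big)\,w\,d\nu\le\tfrac32\int\phi^2w\,d\nu .
\]
When $\psi^i\to\phi A^{-1}e_i$ in $L^2(w\nu)^2$, the left-hand side tends to $\int\phi^2\tr A^{-1}\,w\,d\nu$.

As $\phi$ is arbitrary, $A\in\Lc$ almost everywhere for $w\nu$. On the exceptional set we put $A=\frac32I$, which does not change the form, by the density of $wC^\infty$. Theorem \ref{thm:main}(i) is proved. \qed

\section{Asymptotic study of periodic designs}\label{sec:per}

We may assume that $T\ne\T^2$, since otherwise $B=0$ and $u^\eps=\bar u^\eps$. Then $\ell>0$. We treat the Stokes equations. The proof for the Laplace equation is the same, with $\lambda$ and $|\xi|$ in place of $\Lambda$ and $\Lambda_0$. Until the end of the proof of Theorem \ref{thm:rate}, the constants $C$ are absolute.

\medskip
\textbf{The cell problem.} Since $T$ is non-polar, $\bH_T$ contains no non-zero constant. By compactness, $\la\Lambda_0\cdot,\cdot\ra$ is coercive on it. Let $v$ be the matrix whose columns are the traces of the maximizers in \eqref{defV} for $e=e_1,e_2$. These columns lie in $\bH_T$, the columns of
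\[
\sigma:=I-\Lambda_0v
\]
annihilate $\bH_T$, and
\begin{equation}\label{cell}
V=\int_{\T^2}v=\sum_{k\ne0}\hat v_k^*\Lambda_0(k)\hat v_k,\qquad \tfrac12\ell I\le V\le\ell I .
\end{equation}
The last inequalities come from $|k|I\le\Lambda_0(k)\le2|k|I$. In particular $b\asymp\eps\ell$ and $B\ge\frac b2I$.

The uniformity with respect to $T$ comes from the following inequality, proved in the Appendix:
\begin{equation}\label{dist}
\dist_H(\phi,H_K)\le C(\eps\ell)^{-1/2}\big(\|\phi\|_0+\eps^{3/2}\|\phi\|_{3/2}\big),\qquad\phi\in H^{3/2}(\T^2).
\end{equation}

\begin{lemma}\label{lem:cell}
The function $\tilde v=v-V$ satisfies $\|\tilde v\|_{-1/2}\le C$ and $\|\tilde v\|_0^2\le C\ell^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{cell}, $\|\tilde v\|_{1/2}\le C\ell^{1/2}$. This gives the first bound if $\ell\le1$. If $\ell\ge1$, it gives $\|\sigma\|_{-1/2}\le C\ell^{1/2}$. Since $\sigma$ annihilates $H_T$, inequality \eqref{dist} with $\eps=1$ yields
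\[
|\la\sigma,\phi\ra|\le C\ell^{1/2}\dist_H(\phi,H_T)\le C\|\phi\|_{3/2}.
\]
Thus $\|\Lambda_0\tilde v\|_{-3/2}\le C$, which is again the first bound. The second follows by interpolation.
\end{proof}

\textbf{Proof of Theorem \ref{thm:rate}.} For $F\in H^{1/2}(\T^2)^2$, let $g\in\bH_K$ be such that $F-\Lambda g$ annihilates $\bH_K$, and let $\bar g=(\Lambda+B^{-1})^{-1}F$. The bilinear form
\[
\Dc(F',F)=\la F',g-\bar g\ra
\]
is symmetric, and $\int_\Om f\cdot(u^\eps-\bar u^\eps)=\Dc(F,F)$ for $F=\Pc^*f$. The map $f\mapsto u^\eps-\bar u^\eps$ is self-adjoint in $L^2$. To obtain \eqref{rate}, it is therefore enough to prove that
\begin{equation}\label{goal}
|\Dc(F,F)|\le C\frac{\eps^{3/2}}{1+b}\qquad\text{if }\|F\|_{1/2}\le1 .
\end{equation}
We split $F=F^\flat+F^\sharp$, where $F^\flat$ contains the frequencies $|\xi|\le1/\eps$.

\medskip
\emph{Trial velocity and trial stress.} As in the method of Prager and Synge \cite{PS}, we approximate the velocity and the stress together. Let
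\[
t=(I+\Lambda B)^{-1}F^\flat=B^{-1}(\Lambda+B^{-1})^{-1}F^\flat .
\]
Then
\begin{equation}\label{t}
\|t\|_{1/2}\le\frac C{1+b},\qquad\la F,\bar g\ra=\la F^\flat,Bt\ra+O\big(\|F^\sharp\|_{-1/2}^2\big).
\end{equation}
Define
\[
\tilde z=\eps\,\tilde v(\cdot/\eps)\,t,\qquad z=\eps\,v(\cdot/\eps)\,t=Bt+\tilde z,\qquad s=\sigma(\cdot/\eps)\,t .
\]
Clearly $z\in\bH_K$. The columns of $\sigma(\cdot/\eps)$ annihilate $\bH_K$, as one sees by averaging a test field over the translations by $\eps\Z^2$. Since $t$ is smooth, $s$ annihilates $\bH_K$ as well. From $F^\flat=t+\Lambda Bt$ we get $F-\Lambda z-s=F^\sharp-R$, where
\[
R=\Lambda\tilde z-(\Lambda_0v)(\cdot/\eps)\,t
=\sum_{|\xi|\le1/\eps}\ \sum_{k\ne0}\big[\eps\Lambda(\xi+k/\eps)-\Lambda_0(k)\big]\hat v_k\hat t_\xi\;e^{i(\xi+k/\eps)\cdot x}.
\]
The frequencies $\xi+k/\eps$ in this sum are pairwise distinct. Their size is comparable to $|k|/\eps$ and larger than $1/\eps$. The bracket is $O(\eps(1+|\xi|))$, because $\Lambda-\Lambda_0$ is bounded and $\Lambda_0$ is Lipschitz and homogeneous of degree one. Parseval's identity and Lemma \ref{lem:cell} give
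\begin{equation}\label{errors}
\begin{aligned}
\|\tilde z\|_{-1/2}&\le C\eps^{3/2}\|\tilde v\|_{-1/2}\|t\|_0\le C\eps^{3/2}\|t\|_{1/2},\\
\|R\|_{-1/2}^2&\le C\eps^3\|\tilde v\|_{-1/2}^2\|t\|_1^2\le C\eps^2\|t\|_{1/2}^2,\\
|\la R,\tilde z\ra|&\le C\eps^2\|\tilde v\|_0^2\|t\|_{1/2}^2\le C\eps^{3/2}b^{1/2}\|t\|_{1/2}^2 .
\end{aligned}
\end{equation}

\emph{Comparison of energies.} By \eqref{cell}, $\la(\Lambda_0v)(\cdot/\eps)t,\tilde z\ra=\la Bt,t\ra$. Hence
\[
Q(z)=Q(Bt)+\la Bt,t\ra+\la R,\tilde z\ra=\la F^\flat,Bt\ra+\la R,\tilde z\ra .
\]
Since $g-z\in\bH_K$, we have $Q(g-z)=\la F^\sharp-R,g-z\ra$, so that $Q(g-z)\le C\|F^\sharp-R\|_{-1/2}^2$. Finally,
\begin{align*}
\la F,g\ra&=2\la F,z\ra-Q(z)+Q(g-z)\\
&=\la F^\flat,Bt\ra+2\la F,\tilde z\ra-\la R,\tilde z\ra+Q(g-z).
\end{align*}
Together with \eqref{t} and \eqref{errors}, this yields
\begin{equation}\label{almost}
|\Dc(F,F)|\le C\frac{\eps^{3/2}}{1+b}+C\|F^\sharp\|_{-1/2}^2 .
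\end{equation}
The last term is $O(\eps^2)$, so \eqref{goal} holds when $b\le1$.

\medskip
\emph{Large slip lengths.} Let $b\ge1$. With $F'=F+F^\flat$, we have
\[
\Dc(F,F)=\Dc(F^\flat,F^\flat)+\Dc(F^\sharp,F').
\]
The first term is bounded as required by \eqref{almost}, applied to $F^\flat$. Let $g',\bar g'$ be the solutions with datum $F'$, and set
\[
\tau'=F'-\Lambda g',\qquad\bar\tau'=F'-\Lambda\bar g'=B^{-1}\bar g',\qquad\phi=\Lambda^{-1}F^\sharp .
\]
Then $\Dc(F^\sharp,F')=\la\bar\tau'-\tau',\phi\ra$. We have $\|\bar\tau'\|_0\le C/b$ and $\|\phi\|_0+\eps^{3/2}\|\phi\|_{3/2}\le C\eps^{3/2}$. The field $g'$ is the $Q$-orthogonal projection of $\Lambda^{-1}F'$ on $\bH_K$, so \eqref{dist} gives $\|\tau'\|_{-1/2}\le Cb^{-1/2}$. As $\tau'$ annihilates $\bH_K$, a second use of \eqref{dist} gives
\[
|\la\tau',\phi\ra|\le Cb^{-1/2}\dist_{\bH}(\phi,\bH_K)\le C\eps^{3/2}/b .
\]
This proves \eqref{goal}.

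\medskip
\emph{Optimality.} If $f=2e_1$, then $F=e_1$. Set $\tau=F-\Lambda g$ and $\bar\tau=F-\Lambda\bar g$. The latter is the constant $(I+B)^{-1}e_1$. By \eqref{goal}, if $\eps_0$ is small enough,
\[
\la\tau,e_1\ra=\la\bar\tau,e_1\ra-\Dc(F,F)\ge\frac1{2(1+b)} .
\]
Let $\zeta$ be a smooth function of mean one supported in the disc that avoids $T$, and let $\phi=(1-\zeta(\cdot/\eps))e_1$. Then $\la\tau-\bar\tau,\phi\ra=\la\tau,e_1\ra$, while $\|\phi\|_{3/2}\le C_r\eps^{-3/2}$. By \eqref{poisson},
\[
\|u^\eps-\bar u^\eps\|_{L^2(\Om)}\asymp\|g-\bar g\|_{-1/2}\asymp\|\tau-\bar\tau\|_{-3/2}\ge c_r\frac{\eps^{3/2}}{1+b} .
\]
Theorem \ref{thm:rate} is proved. \qed

\medskip
\textbf{Proof of Proposition \ref{prop}.} In case (b), $v$ does not depend on the first variable, by uniqueness. It remains to note that $\Lambda_0(0,k_2)=|k_2|\diag(1,2)$.

For (a), we use the dual formula
\begin{equation}\label{dual}
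Ve\cdot e=\min\Big\{\sum_{k\ne0}\Lambda_0(k)^{-1}\hat s_k\cdot\overline{\hat s_k}:\ s\in H^{-1/2}(\T^2)^2,\ \supp s\subset T,\ \hat s_0=e\Big\}.
\end{equation}
Indeed, such an $s$ annihilates $\bH_T$, so that $Ve\cdot e=-\la s,\tilde ve\ra$. The Cauchy--Schwarz inequality and \eqref{cell} give $\le$ in \eqref{dual}, and $s=\sigma e$ gives equality.

The Fourier transform of $\Gc$ on $\R^2$ is $\Lambda_0^{-1}$. The difference
\[
Z(x)=\sum_{k\ne0}\Lambda_0(k)^{-1}e^{ik\cdot x}-\Gc(x)
\]
is smooth in $(-1,1)^2$. To see this, split $\Lambda_0^{-1}$ by a smooth cut-off near $\xi=0$. The low-frequency part has a smooth kernel. The other part has a kernel that is smooth and rapidly decreasing away from the origin, and its periodization is the series above, by Poisson's formula. By the symmetries of the lattice, $Z$ is even and $Z(0)=\beta I$ for some $\beta\in\R$.

Let $\delta=a_\eps/\eps$. After rescaling, \eqref{dual} becomes
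\[
Ve\cdot e=\min\big\{\delta^{-1}\la\Gc*s,s\ra+\la Z(\delta\,\cdot)*s,s\ra\big\},
\]
with $s$ as in \eqref{defM}. Near $P-P$, the function $Z(\delta\,\cdot)-\beta I$ is $O(\delta^2)$, and so is each of its derivatives. Since $\|s\|_{H^{-1/2}(\R^2)}^2\le C\la\Gc*s,s\ra$, the second term equals $\beta|e|^2+O(\delta^2)\la\Gc*s,s\ra$. Hence
\[
V=\delta^{-1}M(P)^{-1}+\beta I+O(\delta^2).
\]
The upper bound holds for all $\delta\le1$, and the lower bound for small $\delta$. For the other values of $\delta$, the lower bound follows from $V\ge0$. \qed

\medskip
Define $c(P)^{-1}$ as the minimum in \eqref{defM} for scalar distributions of mass one and for the kernel $1/(2\pi|x|)$. The same proof gives
\begin{equation}\label{scalarpatch}
\ell(\delta P)=\delta^{-1}c(P)^{-1}+O(1).
\end{equation}

\section{Designs with a prescribed wall law}\label{sec:design}

We prove Theorem \ref{thm:main}(ii). The building blocks are ellipses. The computation below rests on the classical fact that the equilibrium density of an ellipse has a constant potential for every even kernel of degree $-1$. Elliptic patches are also studied in \cite{SY}.

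\begin{lemma}\label{lem:hull}
The set $\Lc$ is the closed convex hull of the matrices $A_P=M(P)/c(P)$, where $P$ ranges over filled ellipses.
\end{lemma}

\begin{proof}
Let $P$ be the image of the closed unit disc by a symmetric matrix $L>0$. Let $s_P$ be the image by $L$ of the probability measure $\frac1{2\pi}(1-|x|^2)^{-1/2}dx$ on the disc. Its Fourier transform is $\sin|L\xi|/|L\xi|$. Recall that $\int_0^\infty\sin(rh)\cos(rp)\frac{dr}r=\frac\pi2$ for $|p|<h$. Fourier inversion in polar coordinates then gives
\[
\Gc*s_P=\frac1{8\pi}\int_{S^1}\Big(I-\frac12\omega\otimes\omega\Big)\frac{d\omega}{|L\omega|}\qquad\text{in the interior of }P .
\]
By dilation, every competitor in \eqref{defM} is a limit of competitors supported in the interior of $P$. Hence $s_Pe$ satisfies the Euler equation of \eqref{defM}, and is the minimizer. The scalar problem is solved in the same way. We obtain
\begin{equation}\label{ellipse}
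\frac1{c(P)}=\frac1{8\pi}\int_{S^1}\frac{d\omega}{|L\omega|},\qquad
A_P^{-1}=I-\frac12\Theta,\qquad\Theta=\frac{c(P)}{8\pi}\int_{S^1}\omega\otimes\omega\,\frac{d\omega}{|L\omega|}.
\end{equation}
For $L=\diag(1,\kappa)$, the matrix $\Theta$ is diagonal with trace one. It moves continuously from $\frac12I$ to $e_2\otimes e_2$ as $\kappa$ decreases from $1$ to $0$. Using rotations, we see that the closure of the set of all $A_P$ is
\[
\Lc_0=\big\{(I-\tfrac12\Theta)^{-1}:\ \Theta\ge0,\ \tr\Theta=1\big\}=\big\{A\ge I:\ \tr A^{-1}=\tfrac32\big\}.
\]
This set contains the matrices $I+\omega\otimes\omega$, $|\omega|=1$. It lies in $\Lc$, because $(I-\frac12\Theta)^{-1}\le I+\Theta$.

Now let $A=I+S\in\Lc$, so that $S\ge0$ and $0<\tr S\le1$. By continuity, $I+t_0S\in\Lc_0$ for some $t_0\in(0,1]$. For $t_1=1/\tr S\ge1$, the matrix $I+t_1S$ is a convex combination of two matrices $I+\omega\otimes\omega$. As $A$ lies between $I+t_0S$ and $I+t_1S$, it belongs to the convex hull of $\Lc_0$.
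\end{proof}

To assemble the blocks, we need a local notion of convergence. Let $\Uc$ be an open subset of the wall. A sequence $g_n\in\bH_{K_n}$ is \emph{admissible in $\Uc$} if it converges weakly and is supported in a fixed compact subset of $\Uc$. We say that $K_n\to(A,\mu)$ \emph{in $\Uc$} if the following two properties hold, together with their scalar analogues:
\begin{itemize}
\item every admissible sequence with limit $g$ satisfies $\liminf Q(g_n-g)\ge\int Ag\cdot g\,d\mu$;
\item every $g\in X_\mu^2$ with compact support in $\Uc$ is the limit of an admissible sequence such that $\limsup Q(g_n-g)\le\int Ag\cdot g\,d\mu$.
\end{itemize}
This notion involves only the restrictions of $K_n$, $A$ and $\mu$ to $\Uc$. When $\Uc$ is the whole wall, it is the convergence of wall laws.

\begin{lemma}[Locality]\label{lem:loc}
\leavevmode
\begin{enumerate}
\item[(a)] If $K_n\to(A,\mu)$, then $K_n\to(A,\mu)$ in every open set.
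\item[(b)] Let $\Uc_1,\dots,\Uc_p$ be disjoint open sets whose union has a polar complement $N$. If $K_n\to(A,\mu)$ in each $\Uc_j$, then $K_n\to(A,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write the proof for $Q$. If finitely many smooth functions satisfy $\sum\phi_j^2=1$, then \eqref{comm} gives
\begin{equation}\label{ims}
Q(y_n)=\sum_jQ(\phi_jy_n)+o(1)\qquad\text{for }y_n\rau0 .
\end{equation}

(a) The lower bound is immediate. For the upper bound, multiply a recovery sequence by $\sin\theta$, where $\theta\in C_c^\infty(\Uc)$ equals $\pi/2$ near $\supp g$. Then use \eqref{ims} with $\sin\theta$ and $\cos\theta$.

(b) Let $\theta_j\in C_c^\infty(\Uc_j)$, $\phi_j=\sin\theta_j$ and $\phi_0=\cos(\sum\theta_j)$. If $g_n\in\bH_{K_n}$ and $g_n\rau g$, then \eqref{ims} gives
\[
\liminf Q(g_n-g)\ge\sum_{j\ge1}\int\phi_j^2\,Ag\cdot g\,d\mu .
\]
Let $\phi_j$ increase to $\mathbf 1_{\Uc_j}$. Since $\mu(N)=0$, we obtain the lower bound.

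If $g\in X_\mu^2$ vanishes near $N$, we add the local recovery sequences of the fields $\mathbf 1_{\Uc_j}g$. The cross terms tend to zero by \eqref{comm}, as the supports lie in disjoint compact sets. It remains to see that these fields $g$ are dense in $X_\mu^2$. Bounded fields are dense by truncation. If $g$ is bounded and $\eta_k$ are the cut-off functions of $N$, then $(1-\eta_k)g$ is bounded in $X_\mu^2$ and tends to $g$ in $L^2(\T^2)$, hence weakly in $X_\mu^2$.
\end{proof}

Let $\Rc$ be the set of limits of finite unions of filled ellipses. It is closed, because the convergence is metrizable. For a bounded function $\gamma\ge0$ and a symmetric matrix field with $\gamma I\le M\le2\gamma I$, we denote by $[\gamma,M]$ the law for which $\mu=\gamma\,dx$ and $A\mu=M\,dx$.

\medskip
\emph{One family of ellipses.} Fix an ellipse $P$ and a number $\gamma>0$. Take $\eps=2^{-n}$, and place at the center of each cell a copy of $a_\eps P$, with $a_\eps=\gamma\eps^2/c(P)$. By Proposition \ref{prop} and \eqref{scalarpatch},
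\[
B\to(\gamma A_P)^{-1},\qquad\eps\ell\to\gamma^{-1}.
\]
By Theorem \ref{thm:rate}, these sets converge to $[\gamma,\gamma A_P]$. Now keep only the ellipses that lie in a given dyadic square $S$. Since $\partial S$ is polar, Lemma \ref{lem:loc} shows that $[\gamma\mathbf 1_S,\gamma\mathbf 1_SA_P]\in\Rc$.

\medskip
\emph{Superposition.} Let $K_n\to[\gamma,M]$ and $K'_j\to[\gamma',M']$, these sets being finite unions of ellipses. Fix $j$. As $n\to\infty$, the sets $K_j'\cup K_n$ converge to the law whose forms are
\[
Q(g)+\int Mg\cdot g\ \text{ on }\bH_{K_j'},\qquad E(g)+\int\gamma g^2\ \text{ on }H_{K_j'},
\]
and $+\infty$ elsewhere. Indeed, the lower bound is clear. For the dense set of $g$ vanishing near $K_j'$, recovery sequences are given by Lemma \ref{lem:loc}(a) with $\Uc=\T^2\setminus K_j'$.

This law thus belongs to $\Rc$. The two integral terms are continuous under weak convergence in $H$. Therefore, as $j\to\infty$, the law converges to $[\gamma+\gamma',M+M']$, which also belongs to $\Rc$.

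\medskip
\emph{Continuous coefficients.} Consider the closed convex cone
\[
\mathcal C=\{(\gamma,\gamma A):\ \gamma\ge0,\ A\in\Lc\}.
\]
By Lemma \ref{lem:hull}, any continuous map $(\gamma,M):\T^2\to\mathcal C$ is a uniform limit of finite sums $\sum\gamma_j\mathbf 1_{S_j}(1,A_{P_j})$, with dyadic squares $S_j$. Uniform convergence of the coefficients implies convergence of the laws. Hence $[\gamma,M]\in\Rc$.

\medskip
\emph{General wall laws.} Let $(A,\mu)$ be as in Theorem \ref{thm:main}(ii), and let $w,\nu$ be as in Lemma \ref{lem:w}. With a standard mollifier $\eta_\delta\ge0$, set
\[
w_\delta=\eta_\delta*w+\delta,\qquad N_\delta=\eta_\delta*(A\nu),\qquad
\gamma_\delta=\frac{\eta_\delta*\nu}{w_\delta},\qquad M_\delta=\frac{N_\delta}{w_\delta}.
\]
The map $(\gamma_\delta,M_\delta)$ is continuous, and takes its values in $\mathcal C$ by convexity. Thus $[\gamma_\delta,M_\delta]\in\Rc$. As $\delta\to0$, we have $w_\delta\to w$ strongly in $H$, and $N_\delta\to A\nu$ strongly in $H^{-1/2}$.

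Let $g_\delta\rau g$ in $\bH$, and let $\phi$ be a smooth field. Expanding $M_\delta(g_\delta-w_\delta\phi)\cdot(g_\delta-w_\delta\phi)\ge0$, we get
\[
\int M_\delta g_\delta\cdot g_\delta\ge2\int N_\delta g_\delta\cdot\phi-\int w_\delta N_\delta\phi\cdot\phi
\ \longrightarrow\ 2\int Ag\cdot\phi\,d\nu-\int A\phi\cdot\phi\;w\,d\nu .
\]
By \eqref{sup}, this proves the lower bound. For $g=w\phi$, the fields $g_\delta=w_\delta\phi$ converge strongly to $g$, and
\[
\int M_\delta g_\delta\cdot g_\delta\to\int A\phi\cdot\phi\;w\,d\nu=\int Ag\cdot g\,d\mu .
\]
These fields $g$ are dense in $X_\mu^2$. The scalar forms are treated in the same way. Hence $[\gamma_\delta,M_\delta]\to(A,\mu)$, and $(A,\mu)\in\Rc$. The proof of Theorem \ref{thm:main} is complete. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Assume (a). By Theorem \ref{thm:main}(i), there is a wall law such that $\int Mg\cdot g\,dx=\int Ag\cdot g\,d\mu$ for all $g\in\bH$. For unit vectors $e,e'$ and smooth $\phi$, it follows that $\int\phi^2Me\cdot e\le2\int\phi^2Me'\cdot e'$. This gives (b).

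Assume (b). Set $\mu=\frac13\tr M\,dx$ and $A=3M/\tr M$, with $A=\frac32I$ where $M=0$. Almost everywhere, the eigenvalues of $A$ are $a$ and $3-a$ with $1\le a\le2$, so that $A\in\Lc$. Theorem \ref{thm:main}(ii) gives (a).
\end{proof}

\section{Asymptotic study of curved walls}\label{sec:curved}

We prove Theorem \ref{thm:curved} by localization. We give the argument for the Stokes energy. The scalar case is the same, without the divergence constraint and the change of frame.

For a tangent field $g\in H^{1/2}(\Sigma)$, let $\Pc_\Sigma g$ be its divergence-free extension of least energy, and let $Q_\Sigma(g)$ be this energy. By Korn's inequality, $Q_\Sigma(g)\asymp\|g\|_{H^{1/2}}^2$, and the variational description of Section \ref{sec:wall} applies. We shall use two observations, valid in $\mathcal O$ and in the channel.
\begin{itemize}
\item If $y_n\rau0$, the extensions of $y_n$ tend to zero in $L^2$. By interior regularity, they also tend to zero in $H^1$ on compact subsets of the domain.
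\item Let $u_n$ be $H^1$ fields tangent to the boundary, with $\operatorname{div}u_n\to0$ in $L^2$. By Bogovskii's theorem \cite[Section III.3]{Galdi}, they can be made divergence-free by corrections that tend to zero in $H^1_0$.
\end{itemize}

\emph{Locality.} Let $y_n,z_n\rau0$, and let $\phi$ be smooth on $\overline{\mathcal O}$. Applying the second observation to $\phi\Pc_\Sigma y_n$, we obtain
\[
Q_\Sigma(\phi y_n,z_n)=2\int_{\mathcal O}\phi\,\nabla^s\Pc_\Sigma y_n:\nabla^s\Pc_\Sigma z_n+o(1).
\]
The integral is symmetric in $y_n$ and $z_n$. Hence \eqref{comm} holds on $\Sigma$, and so does Lemma \ref{lem:loc}, with the same proof.

\medskip
\emph{Flattening.} Let $\chi$ be an isothermal parametrization of a piece of $\Sigma$ by a small disc of $\T^2$, so that the metric is $\rho(x)^2|dx|^2$. With $\mathbf n$ the inner normal, set
\[
\Phi(x,x_3)=\chi(x)+x_3\,\rho(x)\,\mathbf n(\chi(x)).
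\]
Then $\nabla\Phi=\rho\,\mathsf R+O(x_3)$, where $\mathsf R(x)$ is an orthogonal matrix. If $y$ is a tangent field, $\mathcal Jy:=\rho^{1/2}\mathsf R^T(y\circ\chi)$ is horizontal. We claim that
\begin{equation}\label{flat}
Q_\Sigma(y_n)=Q(\mathcal Jy_n)+o(1)
\end{equation}
whenever $y_n\rau0$ and the supports lie in a fixed compact subset of the chart.

Let $u_n=\zeta\Pc_\Sigma y_n$, where the cut-off $0\le\zeta\le1$ equals one near these supports and is supported where $\Phi$ is a coordinate system. Set $\tilde u_n=\rho^{1/2}\mathsf R^T(u_n\circ\Phi)$, extended by zero to $\Om$. By the first observation, the terms without a derivative of $u_n$ and the terms with a factor $x_3$ are negligible, so that
\[
\nabla\tilde u_n=\rho^{3/2}\,\mathsf R^T(\nabla u_n\circ\Phi)\,\mathsf R+o(1)\qquad\text{in }L^2(\Om).
\]
The Jacobian of $\Phi$ is $\rho^3+O(x_3)$. Hence $\operatorname{div}\tilde u_n\to0$ in $L^2$, and $2\int_\Om|\nabla^s\tilde u_n|^2\le Q_\Sigma(y_n)+o(1)$. We correct the divergence, and recall that $2\int_\Om|\nabla^su|^2=\int_\Om|\nabla u|^2$ for the fields allowed in \eqref{stokes}. This gives $Q(\mathcal Jy_n)\le Q_\Sigma(y_n)+o(1)$. The same computation with $\Phi^{-1}$, starting from $\Pc\mathcal Jy_n$, gives the reverse inequality. This proves \eqref{flat}.

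\medskip
\emph{Conclusion.} By \eqref{flat}, local convergence to $(\tilde A,\tilde\mu)$ in the parameter disc is equivalent to local convergence of the image sets to $(A,\mu)$, where
\[
A\circ\chi=\mathsf R\tilde A\mathsf R^T\ \text{ on the tangent plane},\qquad\mu=\chi_*(\rho\tilde\mu).
\]
This correspondence preserves $\Lc$ and the class of friction measures. Triangulate $\Sigma$ so that each closed triangle lies in an isothermal chart. The union of the edges is polar.

Given closed sets $K_n\subset\Sigma$, transport to $\T^2$ their intersections with each closed triangle, and apply Theorem \ref{thm:main}(i). By Lemma \ref{lem:loc}(a), a subsequence of $K_n$ converges in each open triangle to a law with $A\in\Lc$. By Lemma \ref{lem:loc}(b), it converges on $\Sigma$.

Conversely, given $(A,\mu)$, transport its restriction to each open triangle, and extend it to $\T^2$ with zero friction. Theorem \ref{thm:main}(ii) provides closed sets, which we intersect with the closed triangle and carry back to $\Sigma$. By Lemma \ref{lem:loc}, their union over all triangles converges to $(A,\mu)$. \qed

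\section*{Appendix: proof of inequality \eqref{dist}}

Let $v_0\in H_T$ be the trace of the maximizer that defines $\ell$. Its mean and its energy $\sum_k|k||\hat v_{0,k}|^2$ are both equal to $\ell$. The function $\psi=1-v_0/\ell$ therefore has mean zero, equals one on $T$, and satisfies $\|\psi\|_{1/2}^2\le C/\ell$.

By density we may assume that $\phi$ is smooth. Then $\phi-\psi(\cdot/\eps)\phi\in H_K$, and it suffices to estimate $\psi(\cdot/\eps)\phi$. Grouping the frequencies modulo $(2\pi/\eps)\Z^2$, we write
\[
\phi(x)=\sum_{\xi}e^{i\xi\cdot x}\phi_\xi(x/\eps),\qquad\xi\in2\pi\Z^2\cap[-\pi/\eps,\pi/\eps)^2,
\]
where each $\phi_\xi$ is a function on $\T^2$. For such $\xi$ and for $k\in2\pi\Z^2$,
\[
1+|\xi+k/\eps|\le\frac C\eps(1+|k|),\qquad 1+|k|\le C\big(1+\eps|\xi+k/\eps|\big).
\]
Multiplication by $\psi(\cdot/\eps)$ preserves each group of frequencies. Moreover, in dimension two, the product is continuous from $H^{1/2}\times H^{3/2}$ to $H^{1/2}$. Hence
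\[
\|\psi(\cdot/\eps)\phi\|_{1/2}^2\le\frac C\eps\sum_\xi\|\psi\phi_\xi\|_{1/2}^2
\le\frac C{\eps\ell}\sum_\xi\|\phi_\xi\|_{3/2}^2
\le\frac C{\eps\ell}\big(\|\phi\|_0^2+\eps^3\|\phi\|_{3/2}^2\big),
\]
which gives \eqref{dist}. \qed

\end{document}
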